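\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathbb A}\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bq}{\mathbf q}
\newcommand{\bj}{\mathbf j}\newcommand{\bl}{\boldsymbol\ell}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\avg}{avg}\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Res}{Res}
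\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Average ranks in cyclotomic twist families without $3$-isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field with multiplication by $\Z[\zeta_n]$, where $n=3^m$. We prove that the $\mu_{2n}$-twists of $A$ have bounded average rank whenever the composition factors of $A[1-\zeta_n]$ have dimension at most two. Shnidman and Weiss proved this when $A[1-\zeta_n]$ is a direct sum of characters. In particular, no hypothesis is needed for the sextic twists of an abelian surface. The main step bounds the average size of the Selmer groups of the quadratic twists of any irreducible two-dimensional Galois module over $\F_3$, with arbitrary determinant.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field, let $n=3^m$ with $m\ge1$, and let $\zeta$ be a primitive $n$-th root of unity. Following \cite{SW}, an abelian variety $A/F$ has \emph{$\zeta$-multiplication} if it is given a $G_F$-equivariant embedding $\Z[\zeta]\hookrightarrow\operatorname{End}_{\bar F}A$. It then has a twist $A_d$ for every $d\in F^\times/F^{\times2n}=H^1(F,\mu_{2n})$. We order the twists by the height $h(d)$ of \cite{SW}, which is the norm of the ideal $\prod_v v^{\,v(d)\bmod 2n}$. A function of $d$ has \emph{bounded average} if its mean over $h(d)<X$ stays bounded as $X\to\infty$.

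\subsection{Mordell--Weil ranks}
The kernel $A[\pi]$ of $1-\zeta$ is an $\F_3[G_F]$-module of dimension $\dim A/3^{m-1}$. Shnidman and Weiss \cite[Thm.~1.1]{SW}, extending \cite{BES,BKLS}, showed that $\rk A_d(F)$ has bounded average if $A[\pi]$ is a direct sum of characters. When $A[\pi]$ merely has a full flag, they obtained a bound over squarefree $d$. We remove the restriction on $d$, and we allow irreducible constituents of dimension two.

\begin{theorem}\label{main}
Let $A/F$ have $\zeta_{3^m}$-multiplication, and suppose that every composition factor of $A[\pi]$ has dimension at most $2$. Then $\rk A_d(F)$ has bounded average over all $d\in F^\times/F^{\times2n}$. In fact $(\#\Sel_3A_d)^{1/t}$ has bounded average, where $t\le2\dim A$ is the length of the $G_F$-module $A[3]$.
\end{theorem}

\begin{corollary}\label{cor}
The average rank of $A_d(F)$ is bounded in each of the following cases.
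\begin{enumerate}
\item $A$ has $\zeta_{3^m}$-multiplication and $\dim A\le2\cdot3^{m-1}$. This includes every abelian surface with $\zeta_3$-multiplication.
\item $A$ is the Jacobian of $y^3=f(x)$, with $f$ separable, and each irreducible factor of $f$ has degree at most $3$ or is a quartic whose Galois group is a $2$-group.
\end{enumerate}
\end{corollary}

Since \cite{SW}, Smith \cite{Sm} has bounded the average rank in every quadratic twist family, and Koymans and Smith \cite{KS} have treated general families in which the torsion module is constant. For $\mu_{2n}$-twists, the torsion modules vary at every prime. Alp\"oge, Bhargava and Shnidman \cite{ABS} used $2$-descent to treat the cubic twists of abelian varieties over $\Q$ with a suitable polarization of degree $4$.

\subsection{Rational points on curves}
The next statement was proved in \cite[Thm.~1.5]{SW} when $x^2+ax+b$ splits over $F$.

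\begin{corollary}\label{curves}
Let $a,b\in F$ with $b(a^2-4b)\ne0$, and let $C_d$ be the genus $3$ curve $y^3=x^4+adx^2+bd^2$. For each $\eps>0$ there is an $N$ such that the classes $d\in F^\times/F^{\times6}$ with $\#C_d(F)>N$ have upper density at most $\eps$.
\end{corollary}

\subsection{Selmer groups}
Let $M$ be a finite $\F_3[G_F]$-module. Let $S$ be a finite set of places containing those above $6\infty$ and those ramified in $M$. For $d\in F^\times/F^{\times2}$, put $M_d=M\otimes\chi_d$, and let $\Sel^S(M_d)\subset H^1(F,M_d)$ be the group of classes unramified outside $S$. Let $N(d)$ be the product of the norms of the places $v\notin S$ with $v(d)$ odd.

\begin{theorem}\label{selmer}
If $M$ is irreducible of dimension at most $2$, then
\[\sum_{N(d)\le X}\#\Sel^S(M_d)\ll X.\]
\end{theorem}

In dimension one, nonzero classes give cubic extensions of discriminant norm $O(X)$, and there are $O(X)$ of these \cite{DW}. Our contribution is dimension two, where we assume nothing about $\det M$. For example, let $K$ be a quadratic field and let $K(\sqrt\beta)$ be a quartic field that is not biquadratic. An induced module $M$ then shows that $\#\mathrm{Cl}(K(\sqrt{\beta d}))[3]$ has bounded average over squarefree $d\in\Z$. This is a twisted form of the second moment problem for $3$-torsion, for which Heath-Brown and Pierce \cite{HBP} obtained power-saving bounds.

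We also remove the local direct summand hypothesis from \cite[Thm.~1.8]{SW}. Here $c(\phi_d)$ is the global Selmer ratio defined there.

\begin{theorem}\label{exact}
For every $\zeta$-linear $3$-isogeny $\phi\colon A\to B$, we have $\avg_d\#\Sel_{\phi_d}(A_d)=1+\avg_dc(\phi_d)<\infty$, the averages being over all $d\in F^\times/F^{\times2n}$.
\end{theorem}

\subsection{Methods}
We do not parametrize Selmer elements by the orbits of a representation. An element of $\Sel^S(M_d)$ twists the Hesse pencil in $\PP^2$ together with its counterpart in the dual plane. Minkowski's theorem provides a point and a line of small height on this twist. They have three joint invariants $q$ of size $X^{1/3}$, so there are $O(X)$ possibilities for $q$. Given $q$, the Selmer element is determined, up to boundedly many choices, by a point on a product of two conics. The discriminants of these conics are just large enough for the number of such points to be bounded on average.

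The geometry of the Hesse pencil is classical \cite{AD}; for its twists, see \cite{Fi}. Our count of points on conics is a variant of the lattice method of Browning and Heath-Brown \cite{BHB}. We average over $q$ by the method of Erd\H{o}s and Shiu \cite{Sh}; see \cite{CKPS,KS} for recent versions.

\subsection{Future directions}
One expects the average rank to be bounded with no hypothesis on $A[\pi]$. We do not prove this. Our argument says nothing about composition factors of dimension three or more, such as the one attached to a general Picard curve. Theorem~\ref{selmer} in higher dimension would suffice.

\subsection{Outline and notation}
Section~\ref{s2} contains the invariant theory, and Section~\ref{s3} attaches integral invariants to Selmer elements. Sections~\ref{s4}--\ref{s6} count them and prove Theorem~\ref{selmer}. Section~\ref{s7} deduces the other results.

We normalize $|\cdot|_v$ so that the product formula holds, extend it to $\bar F_v$, and fix embeddings $\bar F\to\bar F_v$. We write $\|\cdot\|_v$ for the maximum norm and $\Ht=\prod_v\|\cdot\|_v$ for the projective height. Let $p_v$ be the norm of $v$ if $v$ is finite, and $2$ otherwise. For real $Y>0$, put $Y_v=Y^{[F_v:\mathbb R]/[F:\Q]}$ if $v\mid\infty$ and $Y_v=1$ otherwise, so that $\prod_vY_v=Y$. Implied constants may depend on $F,M,S,\eps$, but not on $v$ or $d$. The letter $\kappa$ denotes a small positive constant that may change from line to line.

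\section{Invariants of a point and a line}\label{s2}

\subsection{The Hesse pencil}
We work over $\bar F$, and refer to \cite{AD} for the classical facts. Let $\Theta\subset\SL_3$ be the Heisenberg group generated by the cyclic permutation of $x=(x_0,x_1,x_2)$ and $\diag(1,\zeta_3,\zeta_3^2)$. Put $M_0=\Theta/\mu_3\simeq\Z/3\times\mu_3$. The transposition $\iota$ of $x_1$ and $x_2$ acts on $M_0$ by $-1$, and its $(-1)$-eigenspace is spanned by $o=(0,1,-1)$. Put $\Gamma=\Theta\rtimes\langle-\iota\rangle\subset\SL_3$.

The $\Theta$-invariant cubics are spanned by the entries of
\[\ell(x)=(a,b)=(x_0^3+x_1^3+x_2^3,\ x_0x_1x_2).\]
This pencil has nine simple base points, forming the orbit of $o$. The group $M_0$ acts on each smooth member by $3$-torsion translations. The singular members are four triangles, given by the zeros of $\Delta(\ell)=b(a^3-27b^3)$. They are indexed by the lines $i\subset M_0$, and the sides of triangle $i$ form a torsor under $M_0/i$. Let $e_i$ be a vector representing the corresponding zero of $\Delta$.

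Let $g\in\GL_3$ act on pairs $(x,y)\in\A^6$ by $(gx,g^{-T}y)$, so that $y$ represents a line. A prime denotes the analogous object with $x$ and $y$ exchanged; for example $\ell'=\ell(y)$. The zeros $e_i'$ of $\Delta(\ell')$ are indexed using the action on $y$.

Let $\G^+$ be the group of $g\in\GL_3$ that normalize $\Theta$, commute with $\iota$, and fix $o$. The normalizer of $M_0$ in $\mathrm{PGL}_3$ is $M_0\rtimes\SL(M_0)$, so $\G^+\simeq\SL(M_0)$. The swap $(x,y)\mapsto(y,x)$ acts on $M_0$ with determinant $-1$. Together with $\G^+$, it generates a Galois-stable group $\G\simeq\GL(M_0)$ normalizing $\Gamma$.

\subsection{Two conics}
The polar conics of $x$ form the pencil
\[W=\begin{pmatrix}\alpha x_0&\beta x_2&\beta x_1\\ \beta x_2&\alpha x_1&\beta x_0\\ \beta x_1&\beta x_0&\alpha x_2\end{pmatrix},\qquad \det W=b(\alpha^3+2\beta^3)-a\alpha\beta^2.\]
The binary cubic $\det W$ has discriminant $4\Delta(\ell)$. The determinant of $W$ on the line $y$ is
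\[q(x,y)=y^T\adj(W)y=q_-\alpha^2-2q_+\alpha\beta-q_0\beta^2,\]
where, with cyclic sums and $t_i=x_iy_i$,
\[q_-=\sum y_0^2x_1x_2,\qquad q_+=\sum x_0^2y_1y_2,\qquad q_0=\sum t_0^2-2\sum t_1t_2.\]
The swap fixes $q_0$ and exchanges $q_+$ and $q_-$. Define
\[D=q_+^2+q_0q_-,\qquad D'=q_-^2+q_0q_+,\qquad R_q(\ell)=-\Res(q,\det W).\]
The form $R_q(\ell)$ is cubic in $q$ and quadratic in $\ell$. We have $D=0$ exactly when the line $y$ contains a base point of $W$. Let $8j$ be the Jacobian determinant, with respect to $y$, of the three coefficients of the binary form $q$.

Both $q$ and $j$ are $\Gamma$-invariant, while $-\iota$ negates $\ell$. The constructions are covariant. Hence $\G^+$ acts linearly on $q$, $\ell$ and $\ell'$, and multiplies $j,j',D,D'$ by scalars.

\begin{lemma}\label{identities}
\begin{enumerate}
\item $j^2=R_q(\ell)$ and $j'^2=R'_q(\ell')$.
\item $\disc R_q=16DD'^2$ and $\disc R'_q=16D'D^2$. If $q\neq0$, then $R_q$ and $R'_q$ are nonzero.
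\item $\prod_iR_q(e_i)R'_q(e_i')=\Pi(q)^2$, where $\Pi$ is a product of twelve pairwise non-proportional linear forms.
\item The twelve lines $\Pi=0$, and the four points $D=D'=0$, each admit a $\G$-equivariant map to the set of lines in $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for any pencil of conics. It suffices to check $W=\diag(u_1,u_2,u_3)$, with linear forms $u_i$ in $\alpha,\beta$. Writing $[\ ,\ ]$ for a $2\times2$ determinant, both sides are then $(\prod_iy_i\prod_{i<k}[u_i,u_k])^2$.

If $r_1,r_2$ are the roots of $q(\alpha,1)$, then $R_q=-q_-^3\prod_{k}((r_k^3+2)b-r_ka)$. Up to sign, the two linear factors have determinant
\[(r_1-r_2)\bigl(2-r_1r_2(r_1+r_2)\bigr)=2(r_1-r_2)D'/q_-^2,\]
and $(r_1-r_2)^2=4D/q_-^2$. This gives the discriminant. Since $\alpha^3+2\beta^3$ and $\alpha\beta^2$ are coprime, $R_q\ne0$ for $q\ne0$. This proves (2).

For the triangle $b=0$ we have $R_q(1,0)=q_0q_-^2$ and $R'_q(1,0)=q_0q_+^2$. Up to sign, $q_0$ and $q_-$ are the values of $q$ at the roots of $\alpha\beta^2$. The cubics $\det W$ at distinct $e_i$ are coprime, so the $\G^+$-orbits of $q_0$, of $q_-$, and by symmetry of $q_+$, each consist of four lines indexed by $i$. The orbits are distinct: $q_0=0$ is tangent to both conics $D=0$ and $D'=0$, while $q_-=0$ is tangent only to the first and $q_+=0$ only to the second. Finally, the four points $D=D'=0$ are the orbit of $q=\beta^2$, the repeated factor of $\alpha\beta^2$. The swap respects these indexings, which gives (3) and (4).
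\end{proof}

\begin{lemma}\label{finite}
Fix projective points $[q],[\ell],[\ell']$ with $DD'\neq0$. There are $O(1)$ points $([x],[y])$ at which $q(x,y),\ell(x),\ell(y)$ are nonzero multiples of $q,\ell,\ell'$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem it suffices to exclude a curve of such points. On the smooth projective model of such a curve, write $q(x,y)=hq$, $\ell(x)=\lambda\ell$ and $\ell(y)=\lambda'\ell'$. Then $h$ and $\lambda\lambda'$ are nonzero sections of $\OO(2,2)$ and $\OO(3,3)$. We show that $h$ vanishes at least as much as $\lambda\lambda'$ at every point, which is impossible for degree reasons.

Consider a zero of $\lambda$; zeros of $\lambda'$ are symmetric. After translating by $\Theta$, we may assume $x=o$ there. Write $x=x^++x^-o$ and $y=y^++y^-o$, with $x^+,y^+$ fixed by $\iota$. Let $r\ge1$ and $r'\ge0$ be the orders of vanishing of $x^+$ and $y^+$. We compute
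\begin{equation}\label{origin}
q(o,y)=-\bigl(y_0\alpha+(y_1+y_2)\beta\bigr)^2,
\end{equation}
which is a nonzero point of $D=0$ if $y^+\ne0$. So $r'\geq1$. By $\iota$-invariance,
\[q(x,y)=(x^-)^2q(o,y^+)+(y^-)^2q(x^+,o)+O(x^+y^+).\]
If $r\ne r'$, the leading term would put $[q]$ on $DD'=0$. So $r=r'$, and $h$ vanishes to order at least $2r$. As $o$ is a simple base point, $\lambda\lambda'$ vanishes to order exactly $2r$.
\end{proof}

\subsection{Integral models}
Let $\sigma_d$ act as $1$ on the fixed space of $\iota$ and as $\sqrt d$ on $o$. Put
\[\bx=\frac{\sigma_dx}{\sqrt d},\quad \by=\frac{\sigma_dy}{\sqrt d},\quad \mathbf W=\frac{\sigma_dW\sigma_d}{\sqrt d},\qquad \bl=\frac{\ell(x)}{\sqrt d},\quad \bq=\frac{q(x,y)}d,\quad \bj=\frac{j(x,y)}{d^2}.\]
Since $W(\iota x)=\iota W(x)\iota$, the entries of $\mathbf W$ are polynomials in $d$ and $\bx$ over $\Z[1/2]$. The invariants of $(\mathbf W,\by)$ are exactly $\bl,\bq,\bj$. So these, and $\bl',\bj'$, are polynomials on the space $\A^7$ with coordinates $(d,\bx,\by)$. They satisfy Lemma~\ref{identities}(1).

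\begin{lemma}\label{content}
Let $W$ be any pencil of symmetric $3\times3$ matrices over $\bar F_v$, with $\|W\|_v\le1$, and let $\|y\|_v=1$. Then $|\disc\det W|_v\ll\|y^T\adj(W)y\|_v$, with constant $1$ if $v\nmid2\infty$.
\end{lemma}

\begin{proof}
Assume the discriminant is nonzero, and put $q=y^T\adj(W)y$. In a suitable basis of determinant $1$, the pencil is $\diag(u_1,u_2,u_3)$ with all $\|u_i\|_v\ll1$. Let $r_i$ be the zero of $u_i$, scaled so that $u(r_i)=[u_i,u]$ for every linear form $u$. In the original basis, $\adj W(r_i)=z_iz_i^T$ with $\|z_i\|_v\ll1$. The diagonal form shows that $\det(z_1,z_2,z_3)^2=-\disc\det W$. Since $(y\cdot z_i)^2=q(r_i)$, Cramer's rule gives $|\det(z_1,z_2,z_3)|_v\ll\|q\|_v^{1/2}$.
\end{proof}

The next lemma links the degenerations of the two conics.

\begin{lemma}\label{link}
The following hold for points of $\A^7$ over an algebraically closed field of sufficiently large characteristic.
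\begin{enumerate}
\item If $D(\bq)=0$, there is a linear form $\lambda(\alpha,\beta)$ with $\bq=\lambda^2$, $\bj=\Lambda(\lambda,\bl)$ and $\bj'=\Lambda'(\lambda,\bl')$. Here $\Lambda,\Lambda'$ are fixed polynomials, linear in their second argument, with $\Lambda^2=R_{\lambda^2}$ and $\Lambda'^2=R'_{\lambda^2}$.
\item If $\bq=0$ and $\bl$ is a nonzero multiple of $e_i$, then $\bl'$ is a multiple of $e_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By spreading out, it suffices to work over $\bar F$.

(1) By Lemma~\ref{identities}(2), $R_{\lambda^2}$ has rank one for every $\lambda\ne0$. It is therefore a square times a form in $\lambda$ without nontrivial zeros, that is, a square $\Lambda^2$. Likewise $R'_{\lambda^2}=\Lambda'^2$.

We claim that the hypersurface $D(\bq)=0$ is irreducible. A point $z$ is a base point of $W$ exactly when $x$ is orthogonal to $\nabla a(z)$ and $\nabla b(z)$. Unless $z$ is one of the twelve vertices of the triangles, this says that $x$ is proportional to
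\begin{equation}\label{tangential}
\tau(z)=\bigl(z_0(z_1^3-z_2^3),\ z_1(z_2^3-z_0^3),\ z_2(z_0^3-z_1^3)\bigr).
\end{equation}
For a vertex it says that $x$ lies on a line. Thus the variety of triples $([x],[y],[z])$, with $z$ a base point on $y$, has a single component of dimension three. This proves the claim over $d\ne0$. The hyperplane $d=0$ is not a component: by \eqref{origin} and symmetry, the values of $\bq$ at $d=0$, $\by=o$ fill out the cone $D'=0$.

Take an irreducible component of the finite cover $\bq=\lambda^2$ that surjects onto this hypersurface. On it, $\bj=\pm\Lambda$ and $\bj'=\pm\Lambda'$ with constant signs. Absorb the signs into $\Lambda$ and $\Lambda'$.

(2) Using $\G^+$, we may take $e_i=(1,0)$. Put $t=t_0+t_1+t_2$. When $x_0=0$ we have $q_0=(t_1-t_2)^2$ and $2ab'-tq_+=(t_1-t_2)\,y_0(x_1^2y_2-x_2^2y_1)$. Squaring and using cyclic symmetry gives
\[(2ab'-tq_+)^2\equiv q_0\bigl(q_+^2-(t^2-q_0)q_-\bigr)\pmod b.\]
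Divide by $d^2$. Since $d\nmid\mathbf b$, we find that $(\mathbf{ab}')^2$ lies in the ideal generated by $\mathbf b$ and $\bq$.
\end{proof}

\section{Selmer elements and integrality}\label{s3}

In Sections~\ref{s3}--\ref{s6}, $M$ is irreducible of dimension two. It is the twist of $M_0$ by a cocycle with values in $\GL(M_0)=\G$. We twist $\A^6$, $\Theta$ and the invariants by this cocycle, once and for all.

The twist of $\A^6$ is a free module of rank three over the quadratic \'etale algebra $L$ that records the swap. Its geometric components are $x$ and $y$. The algebra $L$ splits exactly when $\det M\simeq\mu_3$. Similarly, $q$ takes values in a three-dimensional $F$-space $\mathcal Q$, and $(\ell,\ell')$, $(j,j')$, $(D,D')$ take values in free $L$-modules of ranks $2,1,1$. By Lemma~\ref{identities}(4) and irreducibility,
\begin{equation}\label{rational}
\text{$\PP(\mathcal Q)(F)$ has no point with $D=D'=0$, and finitely many with $\Pi=0$.}
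\end{equation}

We may enlarge $S$. We arrange that all of the above have good reduction outside $S$, that Lemma~\ref{link} applies there, and that the rings of $S$-integers of $F$ and $L$ are principal. Let $Z$ be the centre of the twisted $\Theta$ and $Z^*$ its Cartier dual. By Chebotarev's theorem, we may also arrange that no nonzero class in $H^1(F,Z^*)$ is both unramified outside $S$ and trivial on $S$.

The classes trivial on $S$ have bounded index in $\Sel^S(M_d)$. By a \emph{Selmer pair} we mean $(d,c)$, where $X/2<N(d)\le X$ and $c\in\Sel^S(M_d)$ is nonzero and trivial on $S$. Theorem~\ref{selmer} will follow once we show that there are $O(X)$ Selmer pairs. We represent $d$ by a squarefree $S$-integer with $|d|_v\asymp X_v$ for $v\in S$.

\begin{proposition}\label{vector}
To each Selmer pair one can attach $(x,y)\in\bar F^6$ and numbers $s,s'\in\{1,\frac12,\frac14,\dots\}$ with the following properties.
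\begin{enumerate}
\item $\bq$, $(\bl,\bl')$ and $(\bj,\bj')$ are $F$-rational points of the fixed twisted spaces.
\item For $v\notin S$, after translating $(x,y)$ by an element of $\Theta$, the vectors $\bx,\by$ are defined over $F_v^{\rm ur}$ and have norm $1$.
\item For $v\in S$, we have $\|x\|_v\asymp(sX^{1/3})_v$ and $\|y\|_v\asymp(s'X^{1/3})_v$.
\item $\Delta(\bl)$, $\Delta(\bl')$ and $\bq$ are nonzero, and $[x]$ determines $(d,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Twisting further by $\chi_d$, acting through $-\iota$, gives a central extension $1\to Z\to\Theta_d\to M_d\to1$. The class $c$ is trivial at $v\in S$. It is also trivial at $v\mid d$, where $H^1(F_v,M_d)=0$. Elsewhere it has an unramified local lift to $\Theta_d$. By Poitou--Tate duality \cite[\S8.6]{NSW} and the choice of $S$, the map $H^2(F,Z)\to\bigoplus_vH^2(F_v,Z)$ is injective, and
\[H^1(F,Z)\longrightarrow\bigoplus_{v\notin S}H^1(F_v,Z)/H^1_{\rm ur}(F_v,Z)\]
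is surjective. So $c$ lifts to a class in $H^1(F,\Theta_d)$ that is trivial on inertia outside $S$.

Let $V\subset\bar F^6$ be the space of rational points of the resulting twist of $\A^6$. It is free of rank three over $L$, and its elements satisfy (1). For $v\notin S$, a $\Theta$-translate of $V\otimes F_v^{\rm ur}$ is the set where $\bx,\by$ are defined over $F_v^{\rm ur}$. In this set, $\|x\|_v\le1$ if and only if $\bx$ is integral, and a basis of this lattice has determinant of absolute value $|d|_v$. The same holds for $y$. At $v\in S$ only finitely many local twists occur.

Since $\Gamma\subset\SL_3$, the determinant is a fixed multiple of an $L$-rational volume form on $V$. Minkowski's theorem, applied over each field factor of $L$, gives an $S$-integral vector with $x,y\ne0$ and $\|x\|_v,\|y\|_v\ll(X^{1/3})_v$ for $v\in S$. Divide by its content and multiply by a suitable $S$-unit of $L$ to obtain (2) and (3).

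Let $L_1$ be a field factor of $L$. The nine involutions in $\Gamma/\mu_3$ form a torsor of class $\pm c$, which remains nontrivial over $L_1$. The point $[x]$ is rational over $L_1$ on the twist, so it cannot single out one involution. In particular it is not a base point.

Suppose that $x$ lies on triangle $i$. Then $i$ is stable over $L_1$, so $L$ is a field and $M=i\oplus\bar i$, where $\bar i$ is the conjugate line. The point $x$ singles out a side: the one containing it, or the opposite one if it is a vertex. So $c|_L$ dies in $M_d/i$, and by conjugation in $M_d/\bar i$. This forces $c=0$, a contradiction.

Thus $\Delta(\bl)\ne0$, and likewise $\Delta(\bl')\ne0$. Lemma~\ref{content} gives $\bq\ne0$. The stabilizer of $[x]$ in $\Gamma/\mu_3$ meets $M_0$ trivially and is not of order two, so it is trivial. Hence $[x]$ determines the cocycle in $\Gamma/\mu_3$, and with it $(d,c)$.
\end{proof}

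Fix these choices. From now on $q,\ell,j$, written without arguments, denote $\bq,\bl,\bj$. Put
\[Q=(ss')^2X^{1/3},\qquad T=s^3X^{1/2},\qquad T'=s'^3X^{1/2}.\]
The invariants are $S$-integral, and $\|q\|_v\ll Q_v$, $\|\ell\|_v\ll T_v$, $\|\ell'\|_v\ll T'_v$. As $q\ne0$, we have $Q\gg1$.

For each $q$, fix integers $k_v\ge0$ with $\|q\|_v\asymp Q_vp_v^{-k_v}$, with equality for $v\notin S$. Lemma~\ref{content}, applied to $\mathbf W$ if $v\notin S$ and to a rescaling of $W$ if $v\in S$, gives
\begin{equation}\label{cusp}
|\Delta(\ell)|_v\ll T_v^4p_v^{-k_v},\qquad|\Delta(\ell')|_v\ll T_v'^4p_v^{-k_v},
\end{equation}
with constant $1$ outside $S$.

\section{Local conditions on a pair of conics}\label{s4}

\begin{lemma}\label{gap}
Let $K$ be a number field and $\langle\ ,\ \rangle$ a nondegenerate symmetric form on $K^3$. Suppose that a finite set of nonzero isotropic vectors satisfies $|\langle P,\tilde P\rangle|_w\le B_w$ for all pairs and all places $w$. Then it gives $O_K(1+\prod_wB_w^{1/2})$ projective points.
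\end{lemma}

\begin{proof}
Fix an archimedean place $w$. Identify $K_w^3$ with $\operatorname{Sym}^2K_w^2$, so that the vectors have the form $\pm u^2$ and the pairing is, up to sign, a constant times $[u,\tilde u]^2$. Take as a basis a pair maximizing $|[u,\tilde u]|_w$. All coordinates then have absolute value at most $1$. For any $N\geq1$, sorting by slope gives $O(N)$ subsets on which $B_w$ may be replaced by $B_w/N^2$. If $N^2>\prod_wB_w$, the product formula makes the pairing vanish on each subset. Orthogonal isotropic vectors are proportional.
\end{proof}

For a binary quadratic form $R$ and points $P=(\ell,j)$, let $\langle\ ,\ \rangle$ be the bilinear form attached to $j^2-R(\ell)$.

\begin{lemma}\label{local}
Let $R$ be nondegenerate over $\bar F_v$. Consider solutions of $j^2=R(\ell)$ with $\|\ell\|_v\le1$. If $v\notin S$, assume that $R$ and the solutions are defined over $F_v^{\rm ur}$. They can be partitioned into $O(1+\log^+_{p_v}(\|R\|_v^2/|\disc R|_v))$ classes, on each of which $|\langle P,\tilde P\rangle|_v\ll|\disc R|_v/\|R\|_v$.
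\end{lemma}

\begin{proof}
Scale so that $\|R\|_v=1$, and put $\delta=|\disc R|_v^{1/2}$. Factor $R=u_1u_2$ so that $u_1$ and $u_2$ agree at a unit vector where $|R|_v\asymp1$. Then $\|u_i\|_v\asymp1$ and $\|u_1-u_2\|_v\ll\delta$. Write $u_1(\ell)=(\xi+\xi')^2$, $u_2(\ell)=(\xi-\xi')^2$ and $j=\xi^2-\xi'^2$. Then
\[|\xi|_v,|\xi'|_v\ll1,\qquad|\xi\xi'|_v\ll\delta,\qquad\langle P,\tilde P\rangle=-2(\xi\tilde\xi'-\xi'\tilde\xi)^2.\]
Partition according to the order of magnitude $r$ of $\max(|\xi|_v,\delta)$. On each class $|\xi|_v\ll r$ and $|\xi'|_v\ll\delta/r$, which gives the bound. For $v\notin S$, all values lie in an extension of $F_v^{\rm ur}$ of bounded degree, which gives the stated number of classes.
\end{proof}

Fix $s,s'$ and $q$ with $DD'\ne0$, and let $\mathcal X(q)$ be the set of Selmer pairs with these data. Each gives points $P=(\ell,j)$ and $P'=(\ell',j')$ on the two conics. A \emph{$v$-partition} is a partition of $\mathcal X(q)$ with numbers $\phi,\phi'\ge p_v^{-k_v}$ attached to each class, such that within the class
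\begin{equation}\label{partition}
|\langle P,\tilde P\rangle|_v\le\phi^2\,\frac{T_v^2\,|\disc R_q|_v}{\|q\|_v^3},\qquad
|\langle P',\tilde P'\rangle|_v\le\phi'^2\,\frac{T_v'^2\,|\disc R'_q|_v}{\|q\|_v^3}.
\end{equation}
Its \emph{weight} is the sum of $\phi\phi'$ over the classes.

Suppose we have $v$-partitions of weight at most $w_v$, almost all consisting of one class with $\phi=\phi'=1$. Apply Lemma~\ref{gap}, over each field factor of $L$, to each class of their common refinement. The discriminants disappear by the product formula. The term $1$ can be dropped, because $T\Ht(q)^{-3/2}\prod_vp_v^{-k_v}\gg T/Q^{3/2}\ge1$, and likewise for $T'$. By Lemma~\ref{finite} and Proposition~\ref{vector}(4), each $([P],[P'])$ comes from $O(1)$ Selmer pairs. Therefore
\begin{equation}\label{fibre}
\#\mathcal X(q)\ll\frac{TT'}{\Ht(q)^3}\prod_vw_v.
\end{equation}

Put
\[\delta_v=\frac{|DD'|_v}{\|q\|_v^4},\qquad\rho_v=\frac{|\Pi(q)|_v}{\|q\|_v^{12}},\qquad\theta_v=p_v^{-\lceil k_v/4\rceil},\qquad\Phi_v=\min\Bigl(1,\frac{\theta_v^2}{\rho_v},\frac{\theta_v}{\delta_v}\Bigr).\]

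\begin{proposition}\label{weights}
The bound \eqref{fibre} holds with the following weights $w_v=w_v(q)$.
\begin{enumerate}
\item If $v\notin S$ and $v(DD')=0$, then $w_v=1$.
\item If $v\notin S$ and $v(DD')=1$, then $w_v\in\{0,2\}$ depends only on $q\bmod v$. Multiplying $q$ by a nonsquare unit exchanges the two values.
\item Otherwise $w_v=C(1+k_v+\log^+_{p_v}\delta_v^{-1})^2\,\Phi_v$, for a constant $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from integrality.

In (2), $v$ splits in $L$, and by symmetry we may assume $v(D)=1$ and $v(D')=0$. The conic $j^2=R_q(\ell)$ has discriminant of valuation one, so it reduces to a pair of lines. If the lines are conjugate, it has no $F_v$-point, and we take $w_v=0$. Since $R_q$ is cubic in $q$, scaling by a nonsquare exchanges this case with the other.

In the other case, partition $\mathcal X(q)$ according to the square root $\lambda$ of $q\bmod v$ supplied by Lemma~\ref{link}(1). There are two classes. In each, the points $P$ reduce to a single isotropic line, as do the points $P'$. So both pairings are divisible by $v$.

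To obtain \eqref{partition} with $\phi=\phi'=1$, we must show that $\langle P',\tilde P'\rangle$ is divisible by $v^2$. The binary form $q'$ has unit discriminant, so it has primitive zeros $r_1,r_2$ over $F_v^{\rm ur}$ that are distinct modulo $v$. We have $R'_q(\ell')=u\det\mathbf W'(r_1)\det\mathbf W'(r_2)$ with $u$ a unit. The restriction of $\mathbf W'(r_k)$ to $\bx^\perp$ has determinant zero. It is nonzero modulo $v$, because $r_k$ is a simple zero. Hence it has the form $\diag(\text{unit},0)$ in an integral basis, and $\det\mathbf W'(r_k)=\xi_k^2$ with $\xi_k\in F_v^{\rm ur}$. Choosing signs so that $j'=\sqrt u\,\xi_1\xi_2$, we get $\langle P',\tilde P'\rangle=-\frac u2(\xi_1\tilde\xi_2-\xi_2\tilde\xi_1)^2$. This has even valuation, as required.

For (3), by \eqref{cusp} there is an $i$ such that $|[\ell,e_i]|_v\ll\theta_vT_v$. Outside $S$ we may round the exponent up because $\ell$ is defined over $F_v^{\rm ur}$. Rescale this rectangle, with sides $T_v$ and $\theta_vT_v$, to the unit square. The discriminant of $R_q$ is multiplied in size by $\theta_v^2T_v^4$, and its norm becomes
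\[\gg T_v^2\|q\|_v^3\max(\theta_v^2,\ \varrho_i,\ \theta_v\delta_v),\qquad\text{where }\varrho_i=|R_q(e_i)|_v/\|q\|_v^3.\]
Here we used Lemma~\ref{identities}(2), and the fact that the norm of a form is $\gg|\disc|_v^{1/2}$. Lemma~\ref{local} gives $O(1+k_v+\log^+_{p_v}\delta_v^{-1})$ classes with $\phi^2\asymp\theta_v^2/\max(\theta_v^2,\varrho_i,\theta_v\delta_v)$. Do the same for $\ell'$. Since $\varrho_i\varrho'_{i'}\gg\rho_v^2$ by Lemma~\ref{identities}(3), we get $\phi\phi'\ll\Phi_v$.
\end{proof}

\section{Averaging over the smooth conics}\label{s5}

\begin{proposition}\label{smooth}
For fixed $s,s'$, the number of Selmer pairs with $DD'\ne0$ is $O(TT')=O(X(ss')^3)$.
\end{proposition}

The possible $q$ lie in a fixed $\OO_F$-lattice $\mathcal L\subset\mathcal Q$, inside a cube of volume $O(Q^3)$. We may assume that $Q$ is large. Put $g=\prod_vp_v^{k_v}\asymp Q/\Ht(q)$. Since $\prod_v\delta_v^{-1}\asymp\Ht(q)^4$, the divisor bound gives
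\begin{equation}\label{crude}
\prod_vw_v\ll Q^\eps\prod_v\Phi_v.
\end{equation}

\begin{lemma}\label{sieve}
There is an $\eta>0$ with the following property. Let $S'\supset S$ be finite, and let $\mathfrak m$ be an ideal supported on $S'$ of norm at most $Q^{10\eta}$. Let $\mathcal B$ be the part of a coset of $\mathfrak m\mathcal L$ lying in a box in the above cube, all of whose sides are at least $Q^{1/(2[F:\Q])}$. Then, uniformly in these choices,
\[\sum_{q\in\mathcal B,\ DD'\ne0}\ \prod_{v\notin S'}w_v(q)\ll\#\mathcal B.\]
\end{lemma}

\begin{proof}
We follow \cite{Sh}. When $e=v(DD')\ge2$, replace $w_v$ by its upper bound $C(1+e)^2$. Let $\nu_v\ll1/p_v$ be the $v$-adic density of the set $v\mid DD'$, and let $\omega_v(e)$ be the integral of $w_v$ over the set $v(DD')=e$. Proposition~\ref{weights}(2) and the squarefreeness of the polynomial $DD'$ give
\begin{equation}\label{mean}
\omega_v(1)\le\nu_v,\qquad\omega_v(e)\ll e^2\min(p_v^{-2},p_v^{-\kappa e})\quad(e\ge2).
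\end{equation}
Let $Y$ be a small power of $Q$. If $\eta$ is small, $\mathcal B$ is equidistributed modulo ideals prime to $S'$ of norm up to $Y^{10}$, with an error that is negligible below.

Order the primes by norm. Write the prime-to-$S'$ part of $(DD')$ as $\mathfrak{ab}$, where $\mathfrak a$ is the longest initial segment of its prime power factorization with $N\mathfrak a\le Y$. Let $z$ be the least norm of a prime dividing $\mathfrak b$, with $z=\infty$ if there is none.

Suppose that $z\le\log Q$, or that both $z$ and $N\mathfrak a$ are at most $Y^{1/2}$. Then $DD'$ has a divisor of norm in $[Y^{1/2},Y]$ that is a proper prime power or is $(\log Q)$-smooth. These $q$ have density $O(Q^{-\kappa})$ in $\mathcal B$ and weight $O(Q^\eps)$, so we may discard them.

For the other $q$, either $z>Y^{1/2}$, in which case we put $t=1$, or $N\mathfrak a>Y^{1/2}$ and $Y^{1/(t+1)}<z\le Y^{1/t}$ for an integer $2\le t\ll\log Q/\log\log Q$. The primes dividing $\mathfrak b$ contribute at most $C_1^t$ to the weight. Fix $\mathfrak a$ and $q\bmod\mathfrak a^2$, and apply an upper bound sieve with the remaining primes of norm at most $Y^{1/(t+1)}$. For $t\ge2$, insert the factor $(N\mathfrak a/Y^{1/2})^{Kt/\log Y}\ge1$, where $K$ is a constant. Summing over $\mathfrak a$, the contribution of $t$ is
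\[\ll_K\#\mathcal B\cdot C_1^t\exp(-Kt/2)\prod_{v\notin S',\ p_v\le Y^{1/t}}\Bigl(1-\nu_v+\sum_{e\ge1}\omega_v(e)\,p_v^{eKt/\log Y}\Bigr).\]
The product is $O_K(1)$ by \eqref{mean}. For large $K$, the sum over $t$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
We sum \eqref{fibre} over three sets of $q$.

\smallskip
\emph{Case 1: $g\le Q^\eta$.} Fix the tuple $(k_v)$ and put $S'=S\cup\{v:k_v>0\}$. For $v\in S'$ we have
\[w_v\ll_\eps(1+k_v)^2\,\delta_v^{-\eps}\,\Psi_v,\qquad\Psi_v=\min(1,\theta_v^2/\rho_v).\]
Each $p_v$ with $v\in S'$ is at most $Q^\eta$, and $\prod_{S'}\delta_v^{-1}\ll Q^4$. So for each $q$ we can choose integers $f_v\ge0$, for $v\in S'$, such that
\[\delta_v\ll p_v^{-f_v},\qquad\prod_{S'}p_v^{f_v}\le Q^{2\eta},\qquad\prod_{S'}\delta_v^{-1}\ll\Bigl(\prod_{S'}p_v^{f_v}\Bigr)^{4/\eta}.\]
Fix $(f_v)$. At each $v\in S'$, cover the shell $\|q\|_v\asymp Q_vp_v^{-k_v}$ by balls of relative radius $\asymp\theta_v^2p_v^{-f_v}$. On such a ball, $\Psi_v$ and the condition $\delta_v\ll p_v^{-f_v}$ change only by bounded factors. Lemma~\ref{sieve} applies to each product of balls. Summing over the balls and over $(f_v)$, and renaming $\eps$, we obtain
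\[\sum_q\Ht(q)^{-3}\prod_vw_v\ll\prod_{v\in S'}C_\eps(1+k_v)^2\int\Psi_v\,\delta_v^{-\eps},\]
where the integrals are averages over the shells. The factor $\Ht(q)^{-3}\asymp(g/Q)^3$ has cancelled the volume of the shells.

Small negative powers of $\rho_v$ and $\delta_v$ have uniformly bounded integrals, so $\int\Psi_v\ll\theta_v^\kappa$. Suppose that $v\notin S$ and $k_v\ge1$. Since $\Pi$ is squarefree, the sets $\rho_v\le p_v^{-1}$ and $\rho_v\le p_v^{-2}$ have measures $O(p_v^{-1})$ and $O(p_v^{-2})$. As $\theta_v\le p_v^{-1}$, this gives $\int\Psi_v\ll p_v^{-2}$. By H\"older's inequality, $\int\Psi_v\delta_v^{-\eps}\ll p_v^{-3/2}\theta_v^\kappa$ for all $v\in S'$ and small $\eps$. The sum over all $(k_v)$ is therefore bounded by a convergent Euler product, and this case contributes $O(TT')$.

\smallskip
\emph{Case 2: $g>Q^\eta$ and $\Pi(q)\ne0$.} The point $[q]$ and the tuple $(k_v)$ determine $q$ up to $O(1)$ choices. Let $0<\gamma<1/8$. By \eqref{crude}, the contribution is
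\[\ll TT'\,Q^{\eps-\gamma\eta}\sum_{[q]:\ \Ht(q)\ll Q}\Ht(q)^{-3}\prod_v\sum_{k_v\ge0}p_v^{\gamma k_v}\Phi_v.\]
If $v\notin S$ and $\rho_v=1$, the inner sum is $1+O(p_v^{-3/2})$. In general $\Phi_v\le(\theta_v/\max(\rho_v,\delta_v))^{8\gamma}$, so the inner sum is $\ll\max(\rho_v,\delta_v)^{-8\gamma}$. The product is thus $\ll Q^\eps G^{8\gamma}$, where $G=\prod_v\max(\rho_v,\delta_v)^{-1}\ll\Ht(q)^4$. We claim that
\begin{equation}\label{tail}
\#\{[q]:\Ht(q)\le B,\ DD'\ne0,\ G>Y\}\ll B^3Y^{-\kappa}.
\end{equation}
For small $\gamma$ this makes the sum over $[q]$ at most $O(Q^{\eps})$, so the case contributes $O(TT')$.

To prove \eqref{tail}, we may assume $Y\ll B^4$. Represent $[q]$ by a point of $\mathcal L$ of bounded content in a cube of volume $\asymp B^3$. The norms to $\Q$ of $DD'$ and $\Pi$ are coprime polynomials on $\mathcal L$. If $G>Y$, then $\delta_v<Y^{-\kappa}$ at an archimedean place, or the two norms have a common divisor in $[Y^\kappa,Y^{2\kappa}]$, or they have a common prime factor exceeding $Y^\kappa$. Counting lattice points in boxes and residue classes handles the first two possibilities. The third is covered by the geometric sieve \cite[Thm.~3.3]{Bh}: in a cube of side $r$, the proportion of lattice points meeting a fixed subscheme of codimension two modulo some prime greater than $z$ is $O(1/z+1/r)$.

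\smallskip
\emph{Case 3: $\Pi(q)=0$.} By \eqref{rational} we may fix $[q]$, so that $g\asymp Q$. Choose a finite set $S_1\supset S$ outside which $\delta_v=1$ and the nonzero numbers among the $\varrho_i,\varrho_i'$ equal $1$. Then $w_v\ll(1+k_v)^2\theta_v$ for all $v$, and $w_v=1$ if $v\notin S_1$ and $k_v=0$.

For $v\notin S_1$ and $k_v\ge1$ we construct a second $v$-partition. Here \eqref{partition} asks that $|\langle P,\tilde P\rangle|_v\le\phi^2\|q\|_v^3$. By \eqref{cusp}, $\ell$ is of one of three types.
\begin{itemize}
\item It is divisible by $v$. This gives one class, with $\phi=1/p_v$.
\item It is primitive and proportional to $e_i$ modulo $v^{k_v}$, with $R_q(e_i)\ne0$. Lemma~\ref{local} gives $O(1)$ classes, with $\phi\asymp1/p_v$.
\item The same holds, but $R_q(e_i)=0$. This gives one class for each $i$, with $\phi=p_v^{-k_v/2}$.
\end{itemize}
Treat $\ell'$ likewise. The total weight is $O(p_v^{-3/2})$, apart from the classes with $k_v=1$ in which both $\ell$ and $\ell'$ are of the third type. These have weight $1/p_v$ each. By Lemma~\ref{link}(2), $\ell$ and $\ell'$ then have the same index $i$, which must be fixed by Frobenius.

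The set of $i$ with $R_q(e_i)=R'_q(e_i')=0$ is Galois-stable, has at most two elements, and has no Galois-fixed point. So the number $r_v$ of exceptional classes is at most the number of places of degree one above $v$ in some fixed quadratic field extension of $F$. Choosing the better of the two partitions, we may take
\[w_v\le\mathbf 1_{k_v=1}\,\frac{r_v}{p_v}+O\Bigl(\min\bigl(p_v^{-3/2},\ k_v^2p_v^{-k_v/4}\bigr)\Bigr).\]
The error terms are summable over $v$ and $k_v$. In a number field, the sum of $1/N\mathfrak a$ over the ideals in a dyadic range is bounded. Hence the sum of $\prod_vw_v$ over the tuples $(k_v)$ with $g\asymp Q$ is $O(1)$, and this case also contributes $O(TT')$.
\end{proof}

\section{The singular conics}\label{s6}

\begin{proposition}\label{singular}
For fixed $s,s'$, the number of Selmer pairs with $DD'=0$ is $O(X^{1-\kappa})$.
\end{proposition}

If $L$ is a field, then $D$ and $D'$ vanish together, which \eqref{rational} excludes. So $L$ is split, and by symmetry we may assume $D=0$. Since $\Delta(\ell)\ne0$, the pencil $W$ has four base points in general position, and the line $y$ contains one or two of them. On the twisted plane, therefore, either
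\begin{enumerate}
\item[(A)] $W$ has a rational pair of base points, and so $\det W$ has a rational root; or
\item[(B)] $W$ has a rational base point $z$.
\end{enumerate}
Let $\mathfrak c$ be the norm of the content of $\ell$ outside $S$. If $v\notin S$, then $\|x\|_v=1$ unless $v\mid d$ and the $o$-component of $\bx$ vanishes modulo $v$. In that case $\|x\|_v=p_v^{-1/2}$ and $v$ divides $\ell$.

\begin{lemma}\label{perell}
For given $\ell$, there are $O(X^\eps s^{-3}\mathfrak c^{1/2})$ such Selmer pairs.
\end{lemma}

\begin{proof}
The Maschke invariants $U=a(x)^2-12\sum_{i<k}x_i^3x_k^3$ and $J=\prod_{i<k}(x_i^3-x_k^3)$ are semi-invariant under the Hessian group \cite{AD}. They are $\Theta$-invariant and nonzero at $o$, so they are invariant under $\Gamma$ and $\G^+$. Their values are thus $S$-integers of $F$. Expanding the discriminant $J^2$ gives, with $\ell=(a,b)$,
\[432J^2=U^3-3d^2(a^4+216ab^3)U+2d^3(a^6-540a^3b^3-5832b^6)=\prod_{i=1}^3(U-df_i).\]
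The $f_i$ depend only on $\ell$, and $\prod_{i<k}(f_i-f_k)^2$ is a fixed $S$-unit times $\Delta(\ell)^3$.

This elliptic curve is the quotient by $M_0$ of the Hesse cubic through $x$, on which the map $\tau$ of \eqref{tangential} is multiplication by $-2$. So the point $(U,J)$ has a rational half or a rational pair of halves. Its $2$-descent class $(3(U-df_i))_i$ therefore has the form $(1,\delta,\delta)$, up to order, with $\delta\in F^\times$. If $v\notin S$ and $v\nmid\Delta(\ell)$, the $U-df_i$ are pairwise coprime at $v$, so $v(\delta)$ is even. There are thus $O(X^\eps)$ possible classes.

Fix a class, and choose $u_i=\sqrt{U-df_i}$ compatibly with it. Then
\[\langle u,\tilde u\rangle=\sum_i\frac{u_i\tilde u_i}{\prod_{k\ne i}(f_i-f_k)}\]
is a nondegenerate ternary form over $F$, for which each $u$ is isotropic. The point $[u]$ determines $U/d$, hence $[x]$ up to $\Gamma$, hence $(d,c)$. At $v\notin S$ with $v\nmid\Delta(\ell)$, the pairing is integral.

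At any other $v$, change the signs of the $u_i$ so that $|u_i+u_k|_v\asymp\max(|u_i|_v,|u_k|_v)$ for all $i,k$. Partition by the signs used, by the index of the largest $|u_i|_v$, and by the orders of magnitude of $|d|_v$ and of the two largest $|u_i|_v$. The largest is $\asymp\|x\|_v^3$, as $a,b,U$ have no common zero. The square of the second is $\gg|d|_v\min_{i\neq k}|f_i-f_k|_v$. So the common refinement over all $v$ has $O(X^\eps)$ classes.

Suppose that $u_2$ is largest. The pairing is the second divided difference of $u\tilde u$ at $f_1,f_2,f_3$. The divided differences of $u$ are $-d/(u_i+u_k)$ and $-d^2/\prod_{i<k}(u_i+u_k)$. Leibniz's rule gives
\[\langle u,\tilde u\rangle=-\frac{u_1\tilde d^{\,2}}{\prod(\tilde u_i+\tilde u_k)}+\frac{d\tilde d}{(u_1+u_2)(\tilde u_2+\tilde u_3)}-\frac{d^2\tilde u_3}{\prod(u_i+u_k)}.\]
Within a class, this is $\ll|d|_v^2/\|x\|_v^6$. The product of these bounds is $\ll X^\eps s^{-6}\mathfrak c$, and Lemma~\ref{gap} finishes the proof.
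\end{proof}

\begin{proof}[Proof of Proposition~\ref{singular}]
Each $[\ell]$ has $O(T/\Ht(\ell))$ possible representatives, and each of these has $\mathfrak c\ll T/\Ht(\ell)$. Hence $\sum_\ell\mathfrak c\ll T^2X^\eps$. Let $\mathcal E$ be the set of $\ell$ that occur. By Lemma~\ref{perell} and Cauchy--Schwarz, the count is $\ll X^{1/2+\eps}(\#\mathcal E)^{1/2}$. So we need $\#\mathcal E\ll X^{1-\kappa}$.

There are $O(X^{0.99})$ vectors $\ell$ with $\Ht(\ell)\le X^{0.49}$. Every other $[\ell]$ has $O(X^{0.01})$ representatives, with $\mathfrak c\ll X^{0.01}$. It suffices to show that $O(X^{0.95+\eps})$ such points $[\ell]$ occur.

In case (A), $[\ell]$ lies in the image of $\PP^1(F)$ under a fixed map of degree three. This allows $O(X^{1/3})$ points.

In case (B), put $n_v=\|z\|_v^4/\|\tau(z)\|_v$. Since $[\tau(z)]=[x]$ and $[\ell(z)]=[\ell]$,
\[\prod_vn_v\asymp\frac{\Ht(z)^4}{\Ht(x)}\gg\frac{\Ht(\ell)^{4/3}}{X^{1/3}}\gg X^{0.32}.\]
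The map $\tau$ vanishes only at the twelve vertices. Near the vertex $(1,0,0)$, with $z=(1,z_1,z_2)$, we have $\|\tau(z)\|_v\asymp\max(|z_1|_v,|z_2|_v)$ and $b(z)=z_1z_2$. It follows that $|\Delta(\ell)|_v/\|\ell\|_v^4\ll n_v^{-2}$, with constant $1$ outside $S$.

For $v\notin S$, the vector $\tau(z)$ is an $F_v^{\rm ur}$-multiple of $x$, because $\tau$ is $\Gamma$-equivariant. Also $\|z\|_v^2\in p_v^{\Z}$. So $n_v\in p_v^{\Z/2}$, and $n_v\in p_v^{\Z}$ unless $v$ divides $\ell$. Let $\ell_0$ be a primitive $S$-integral representative of $[\ell]$. We conclude that either $\prod_{v\in S}|\Delta(\ell)|_v/\|\ell\|_v^4\le X^{-1/5}$, or $\mathfrak n^2\mid\Delta(\ell_0)$ for an ideal $\mathfrak n$ prime to $S$ with $N\mathfrak n\ge X^{1/10}$.

By the product formula, a product of $v$-adic discs of radii $r_v$ contains $O(1+X\prod_vr_v)$ points of $\PP^1(F)$ of height $O(X^{1/2})$. Apply this to discs around the zeros of $\Delta$. The first alternative allows $O(X^{4/5+\eps})$ points. The second, with $N\mathfrak n\le X^{9/10}$, allows $\ll X^\eps\sum_{\mathfrak n}(1+X/N\mathfrak n^2)\ll X^{9/10+\eps}$.

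If $N\mathfrak n>X^{9/10}$, then $\Delta(\ell_0)$ lies in one of $O(X^{1/5})$ square classes. Prescribing the class excludes a proportion $\frac12+O(p_v^{-1/2})$ of the residues of $\ell_0$, at all but $O(\log X)$ primes. The large sieve \cite[\S12.1]{Se}, with the primes of norm up to $X^{1/4}$, leaves $O(X^{3/4+\eps})$ points in each class. The total is $O(X^{0.95+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{selmer}]
There are $O(\log^2X)$ pairs $(s,s')$, and $\sum(ss')^3$ converges. By Propositions~\ref{smooth} and~\ref{singular}, there are $O(X)$ Selmer pairs. Now sum over dyadic ranges of $N(d)$.
\end{proof}

\section{The average rank in cyclotomic twist families}\label{s7}

Let $S$ contain the places above $6\infty$ and the places of bad reduction of $A$. For $d\in F^\times/F^{\times2n}$, write $\prod_vv^{\,v(d)\bmod2n}=\mathfrak d_1\mathfrak d_2^2$ with $\mathfrak d_1$ squarefree. Let $\omega(\mathfrak d_2)$ be the number of primes dividing $\mathfrak d_2$. The square class of $d$ and the ideal $\mathfrak d_2$ determine $d$ up to $O(1)$ choices, and there are $\asymp X$ classes with $h(d)<X$. For $M$ as in Theorem~\ref{selmer}, fixed $K\geq1$ and any $Y\ge1$, we therefore have
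\begin{equation}\label{uniform}
\sum_{h(d)<X,\ N\mathfrak d_2\ge Y}K^{\omega(\mathfrak d_2)}\,\#\Sel^S(M_d)\ll X\sum_{N\mathfrak d_2\ge Y}\frac{K^{\omega(\mathfrak d_2)}}{(N\mathfrak d_2)^2}\ll_KXY^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Filter $A_d[3]$ by the kernels of the powers of $1-\zeta$. The group $\mu_{2n}$ acts on the graded pieces through its quotient $\mu_2$. Each piece is thus $A[\pi]\otimes\chi_d$, twisted by a power of the mod $3$ cyclotomic character. So the composition factors of $A_d[3]$ are $M^{(1)}_d,\dots,M^{(t)}_d$, for fixed irreducible modules $M^{(i)}$ of dimension at most two.

Let $G_d$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\mathfrak d_1\mathfrak d_2$. Then $\Sel_3A_d\subset H^1(G_d,A_d[3])$. If $v\notin S$ and $v(d)$ is odd, then $H^1(F_v,M_d^{(i)})=0$. Allowing ramification at any other place increases the dimension by at most two. Hence
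\[\#\Sel_3A_d\le\prod_{i=1}^t\#H^1(G_d,M_d^{(i)})\le\prod_{i=1}^t9^{\omega(\mathfrak d_2)}\,\#\Sel^S(M_d^{(i)}).\]
The inequality of arithmetic and geometric means, with \eqref{uniform} for $Y=1$, shows that $(\#\Sel_3A_d)^{1/t}$ has bounded average. Finally, $3^{\rk A_d(F)}\le\#\Sel_3A_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $\Sigma_Y$ be the set of $d$ for which $\mathfrak d_2$ has no prime factor of norm greater than $Y$. By \cite[Thm.~5.3]{SW}, the asserted formula holds, with no direct summand hypothesis, for any large family that is squarefree at all but finitely many places. In particular it holds for $\Sigma_Y$.

As above, $\#\Sel_{\phi_d}(A_d)\le3^{\omega(\mathfrak d_2)}\#\Sel^S(A[\phi]_d)$. Also $c(\phi_d)\le3\,\#\Sel_{\phi_d}(A_d)$ by the Greenberg--Wiles formula \cite[Prop.~5.4(i)]{SW}. By \eqref{uniform}, the complement of $\Sigma_Y$ contributes $O(XY^{-1/2})$ to each of the sums of $1$, $c(\phi_d)$ and $\#\Sel_{\phi_d}(A_d)$. Let $Y\to\infty$.
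\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (1), $\dim A[\pi]\le2$. In case (2), $A[\pi]$ is generated by differences of ramification points (see \cite[\S7]{SW}). Its nontrivial composition factors therefore occur in the permutation modules on the roots of the irreducible factors of $f$. In degree at most three, these have dimension at most two. A transitive $2$-group on four letters preserves a partition into two pairs, so its permutation module has a submodule and quotient of dimension two. Theorem~\ref{main} applies in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
The Prym variety of $C_d$ for the involution $x\mapsto-x$ is the sextic twist $P_d$ of an abelian surface with $\zeta_3$-multiplication \cite[\S10]{SW}. The argument of \cite[\S9]{SW} deduces from the uniform Mordell--Lang theorem \cite{GGK} that $\#C_d(F)\le K^{1+\rk P_d(F)}$ for a constant $K$. That step does not use the splitting of $x^2+ax+b$. Now apply Corollary~\ref{cor}(1) and Markov's inequality.
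\end{proof}

\end{document}
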